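\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}
\numberwithin{equation}{section}

\begin{document}

\title[One-sided inequalities and indefinite problems]
{One-sided Sobolev inequalities and\\ indefinite semilinear elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
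\keywords{indefinite nonlinearities, ground states, trace inequalities, signed weights}
\subjclass[2020]{35J61, 35J20, 46E35}

\begin{abstract}
We look for solutions $u\in D^{1,2}(\R^N)$ of $-\Delta u=h(x)|u|^{p-2}u$, $p>2$,
where $h$ is locally integrable and invariant under a compact group. The usual
compactness assumption on $h^+$ is replaced by a one-sided condition on $h$ that
takes cancellation into account. This condition yields a positive ground state
and infinitely many solutions. It is necessary and sufficient for the existence
of ground states for $h$ and all smaller weights with nontrivial positive part.
We characterize it by linear eigenvalue bounds, which extends the trace theorem
of Adams to signed weights.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the problem
\begin{equation}\label{P}
-\Delta u=h(x)|u|^{p-2}u\quad\text{in }\mathcal D'(\R^N),\qquad
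0\neq u\in D^{1,2}_G(\R^N)\cap L^\infty(\R^N).
\end{equation}
Our standing assumptions are
\begin{equation}\label{H}
\begin{split}
&N\ge3,\quad p>2,\quad G\text{ is a compact subgroup of }O(N),\\
&h\in L^1_{loc}(\R^N)\text{ is $G$-symmetric},\quad h^+\not\equiv0 .
\end{split}
\end{equation}
Here $h^\pm=\max(\pm h,0)$, and $D^{1,2}_G=D^{1,2}_G(\R^N)$ consists of the
$G$-symmetric functions in $D^{1,2}(\R^N)$. We put
\[
\|u\|:=\|\nabla u\|_2,\qquad \Phi(u)=\Phi_h(u):=\int h|u|^p,\qquad
s:=N-\tfrac p2(N-2).
\]

Schneider \cite[Thm.~4.3]{Sch} found a nontrivial nonnegative weak solution in
$D^{1,2}_G\cap L^p(|h|)$ when
\begin{equation}\label{S}
D^{1,2}_G\text{ is compactly embedded in }L^p(\R^N,h^+).
\end{equation}
He obtained infinitely many solutions if, in addition, $h>0$ on a symmetric
domain \cite[Thm.~4.7]{Sch}. For trivial $G$ he characterized \eqref{S} by the
integrals of $h^+$ over balls, building on Adams \cite{Ad} and Maz'ya \cite{Maz}.
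Later existence results for nonnegative weights, such as those of Visciglia
\cite{Vis} and of Anoop, Biswas and Das \cite{ABD}, give function spaces in
which \eqref{S} holds. None of these hypotheses can detect cancellation between
$h^+$ and $h^-$. Cancellation is well understood in two-sided inequalities with
equal exponents, through the work of Maz'ya and Verbitsky \cite{MV} and of Jaye,
Maz'ya and Verbitsky \cite{JMV}. We know of no earlier characterization of the
one-sided inequality $\Phi(u)\le C\|u\|^p$, $p>2$, for signed $h$.

Let $T_r(x):=\{y\mid\dist(y,Gx)<r\}$. For an open symmetric set $\Omega$ let
$\T(\Omega)$ be the space of symmetric Lipschitz functions with compact support
in $\Omega$, and let $\T:=\T(\R^N)$. We define the following numbers in
$[0,\infty]$:
\begin{equation}\label{M}
\begin{split}
M_h(\Omega)&:=\sup\{\Phi_h(u)\mid u\in\T(\Omega),\ \|u\|\le1\},
\qquad M_h:=M_h(\R^N),\\
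M_h^x&:=\lim_{r\to0}M_h(T_r(x)),\qquad
M_h^\infty:=\lim_{R\to\infty}M_h(\R^N\setminus\overline{B_R}),\\
M_h^*&:=\sup\{M^x_h\mid x\in\R^N\cup\{\infty\}\}.
\end{split}
\end{equation}
They are signed versions of the local constants of Smets \cite{Sm} and Schneider
\cite{Sch}; for localization near orbits compare \cite{AD}. Every solution of
\eqref{P} satisfies $M_h\|u\|^{p-2}\ge1$. We call it a \emph{ground state} if
equality holds. Our main result is

\begin{varthm}[Theorem \ref{main}]
The following statements are equivalent:
\begin{itemize}
\item[(i)] $M_h^*=0$;
\item[(ii)] for every symmetric $\tilde h\in L^1_{loc}$ with $\tilde h\le h$ and
$\tilde h^+\not\equiv0$, problem \eqref{P} with weight $\tilde h$ has a ground state.
\end{itemize}
If they hold, then \eqref{P} has a ground state that is positive almost
everywhere, and a sequence of solutions with $\|u_k\|\to\infty$.
\end{varthm}

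Condition \eqref{S} implies (i), and our solutions then belong to $L^p(|h|)$.
Thus both results of \cite{Sch} quoted above are contained in Theorem
\ref{main}. Under (i) alone, $D^{1,2}_G$ need not be contained in $L^p(h^+)$, and
we do not ask for $u\in L^p(|h|)$. Like \eqref{S}, condition (i) passes from $h$
to smaller weights, and it is the weakest condition of this kind that guarantees
a ground state. It is not necessary for the solvability of a single equation, as
$h\equiv1$, $p=2^*=\frac{2N}{N-2}$ shows. For the non-compact case we prove

\begin{varthm}[Theorem \ref{threshold}]
If $M_h^*<M_h$, then \eqref{P} has a ground state that is positive almost
everywhere.
\end{varthm}

Section \ref{sec:ineq} reduces the constants \eqref{M} to linear problems. For
open $U$ let
\[
\Lambda_h(U):=\sup\Big\{\int hv^2\ \Big|\ v\in\Lip_c(U),\ \|v\|\le1\Big\},
\]
where no symmetry of $v$ is required. This is the reciprocal of the principal
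Dirichlet eigenvalue of $-\Delta v=\lambda hv$ in $U$. In the absence of symmetry
the result reads as follows.

\begin{varthm}[Theorem \ref{crit} and Corollary \ref{balls} for trivial $G$]
The constant $M_h$ is comparable to $\sup_{x,r}r^{s-2}\Lambda_h(B_r(x))$.
Moreover, $M_h^*=0$ if and only if
\[
\lim_{R\to\infty}\sup_{x,\,r}r^{s-2}\Lambda_h\big(B_r(x)\setminus\overline{B_R}\big)=0
\quad\text{and}\quad
\lim_{\delta\to0}\sup_{x,\,r<\delta}r^{s-2}\Lambda_h(B_r(x))=0.
\]
\end{varthm}

We give a criterion for every group $G$. It reduces to a condition on balls if
all orbits have codimension at least three, and this reduction is false for
every other group.

Section \ref{sec:loc} contains a localization Lemma that replaces the
concentration compactness argument of \cite{Sch}. The existence results are
proved in Section \ref{sec:PS}. Section \ref{sec:ex} treats oscillating weights,
for instance:

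\begin{varthm}[Corollary \ref{ex1}]
Let $p>2$, $\beta>0$ and $|\delta-s|<\beta$. Then
$-\Delta u=|x|^{-\delta}\sin(|x|^\beta)|u|^{p-2}u$ has a positive radial ground
state and infinitely many radial solutions. Condition \eqref{S} fails for
$\delta\le s$.
\end{varthm}

\section{One-sided inequalities}\label{sec:ineq}
In this section the constants $c,C>0$ depend only on $N$, $p$ and $G$. Let
$d\ge1$ be the smallest codimension of an orbit of $G$, and let
\[
V(x,r):=|T_r(x)|,\qquad
\capa(U):=\inf\{\|\phi\|^2\mid\phi\in\T,\ \phi\ge1\text{ on }U\}.
\]
For an open symmetric set $\Omega$ put
\begin{equation}\label{A}
A_h(\Omega):=\sup_{x\in\R^N,\ r>0}
\frac{\Lambda_h(B_r(x)\cap\Omega)}{\capa(T_r(x))^{(p-2)/2}} .
\end{equation}
For trivial $G$ we have $d=N$, and the denominator is a constant multiple of
$r^{2-s}$. Let $K_h(\Omega)$ be the infimum of all $K\ge0$ such that
\begin{equation}\label{K}
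\Lambda_h(\inn\{\eta=1\})\le K\|\eta\|^{p-2}+K^{\frac2p}\big(\Phi(\eta)^-\big)^{1-\frac2p}
\quad\forall\eta\in\T(\Omega),\ 0\le\eta\le1 .
\end{equation}

\begin{theorem}\label{crit}
Let $\Omega$ be open and symmetric.
\begin{itemize}
\item[(a)] $cK_h(\Omega)\le M_h(\Omega)\le CK_h(\Omega)$.
\item[(b)] $M_h(\Omega)\le CA_h(\Omega)$. This remains true if the supremum in
\eqref{A} is restricted to $r\le C|\Omega|^{1/N}$.
\item[(c)] If $d\ge3$, then $A_h(\Omega)\le CM_h(\Omega)$. If $h\ge0$ and
$M_h<\infty$, then $A_h(\Omega)\le M_h(\Omega)^{2/p}M_h^{1-2/p}$ for every $d$.
\item[(d)] If $d\le2$, there is a locally bounded symmetric $h$ with $M_h^*=0$,
$M_h<\infty$ and $A_h(\R^N)=\infty$.
\end{itemize}
\end{theorem}

We shall use two elementary devices. First, for $v\in\Lip_c(\R^N)$ the function
$\bar v(y):=(\int_Gv(gy)^2dg)^{1/2}$, formed with the normalized Haar measure,
lies in $\T$ and satisfies
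\begin{equation}\label{sym}
\int h\bar v^2=\int hv^2,\qquad\|\bar v\|\le\|v\|.
\end{equation}
Second, we use Maz'ya's truncation method \cite{Maz}. For $0\le u\in\T(\Omega)$
and $t>0$ let $u_t:=\min(1,(u/t-1)^+)$. Then
$\|u_t\|^2=t^{-2}\int_{\{t<u<2t\}}|\nabla u|^2$. Scaling and Fubini's Theorem
give, for $q\in\{2,p\}$ and some $c_q>0$,
\begin{equation}\label{layer}
u^q=c_q\int_0^\infty u_t^p\,t^{q-1}dt,\qquad
\int_0^\infty\|u_t\|^2t\,dt=\|u\|^2\log2,\qquad t\|u_t\|\le\|u\|.
\end{equation}
The next Lemma is a standard partition of Whitney type.

\begin{lemma}\label{whitney}
Let $S$ be compact and symmetric. Let $\rho:\R^N\to\R$ be symmetric,
$\frac1{10}$-Lipschitz and positive on $S$, and let $q\in\{2,p\}$. Then there are
finitely many $y_j\in S$ and, with $\rho_j:=\rho(y_j)$, functions
$\zeta_j\in\T(T_{\rho_j}(y_j))$ such that
\[
0\le\zeta_j\le1,\qquad|\nabla\zeta_j|\le C/\rho_j,\qquad
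\sum\zeta_j^q=1\ \text{ on }S.
\]
The tubes $T_{\rho_j/8}(y_j)$ are disjoint, and no point lies in more than $C$ of
the tubes $T_{2\rho_j}(y_j)$.
\end{lemma}
\begin{proof}
Choose a maximal family of points of $S$ with disjoint tubes $T_{\rho_j/8}(y_j)$.
For $y\in S$ there is a $j$ with $\dist(y,Gy_j)<(\rho(y)+\rho_j)/8$, whence
$\dist(y,Gy_j)<\rho_j/3$. If $z\in T_{2\rho_j}(y_j)$, then
$|\rho(z)-\rho_j|\le\rho_j/5$, and $T_{\rho_j/8}(y_j)$ contains a ball of radius
$\rho_j/8$ whose center is within $2\rho_j$ of $z$. These balls are disjoint, so
their number is at most $C$. Take symmetric cut-off functions $\tau_j$ that equal
$1$ on $T_{\rho_j/3}(y_j)$ and vanish outside $T_{\rho_j/2}(y_j)$, with
$|\nabla\tau_j|\le6/\rho_j$. Put $\zeta_j:=\tau_j\max(1,\sum_i\tau_i^q)^{-1/q}$.
\end{proof}

\begin{lemma}\label{volume}
We have $V(x,2r)\le CV(x,r)$, and $V(x,t)\le C(t/r)^dV(x,r)$ for $t\le r$. If
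$d\ge3$, then $cV(x,r)\le r^2\capa(T_r(x))\le CV(x,r)$.
\end{lemma}
\begin{proof}
Let $n(r)$ be the largest number of disjoint balls $B_r(g_ix)$, $g_i\in G$. The
balls $B_{3r}(g_ix)$ cover $T_r(x)$, so
$n(r)|B_r|\le V(x,r)\le3^Nn(r)|B_r|$. Since $n$ is nonincreasing, the first claim
follows.

The algebra of invariant polynomials is finitely generated and separates orbits.
Hence every orbit is a real algebraic set of dimension at most $N-d$, defined by
polynomials whose degrees are bounded in terms of $G$. For such a set, the
$t$-neighborhood meets any ball of radius $3r\ge3t$ in measure at most
$Ct^dr^{N-d}$; see \cite{Won} or \cite[Thm.~1.1]{BL}. Thus
$V(x,t)\le Cn(r)t^dr^{N-d}$, which is the second claim.

The upper bound for the capacity follows by using a cut-off function. For the
lower bound let $\phi\in\T$ with $\phi\ge1$ on $T_r(x)$, and let $a_k$ be its
mean over $B_{2^kr}(x)$. Then $a_0\ge1$ and $a_k\to0$. Poincar\'e's inequality,
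the symmetry of $\phi$ and $d\ge3$ give
\[
|a_k-a_{k-1}|^2\le\frac{C4^kr^2\|\phi\|^2}{n(2^kr)|B_{2^kr}|}
\le\frac{C4^kr^2\|\phi\|^2}{V(x,2^kr)}\le\frac{C2^{-k}r^2\|\phi\|^2}{V(x,r)} .
\]
Take square roots and sum over $k\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit} (a) (sufficiency)]
Suppose \eqref{K} holds. Let $0\le u\in\T(\Omega)$ and $b(t):=\Phi(u_t)$. The
function $b$ is bounded and vanishes for large $t$. The support of
$v:=u_{3t}^{p/2}$ lies in $\{u>2t\}\subset\inn\{u_t=1\}$, and
$\|v\|\le\frac p2\|u_{3t}\|$. By \eqref{K} and Young's inequality,
\begin{align*}
b(3t)^+&\le C\Big(K\|u_t\|^{p-2}+K^{\frac2p}(b(t)^-)^{1-\frac2p}\Big)\|u_{3t}\|^2\\
&\le3^{-p}b(t)^-+CK\big(\|u_t\|^p+\|u_{3t}\|^p\big).
\end{align*}
We integrate against $t^{p-1}dt$. By \eqref{layer},
$\int_0^\infty\|u_t\|^pt^{p-1}dt\le\|u\|^p$. Therefore
\[
3^{-p}\int_0^\infty(b^+-b^-)\,t^{p-1}dt\le CK\|u\|^p .
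\]
Again by \eqref{layer}, the integral equals $\Phi(u)/c_p$.
\end{proof}

\begin{proof}[Proof of (a) (necessity)]
Let $M_h(\Omega)<m<\infty$ and let $\eta$ be as in \eqref{K}, with
$U:=\inn\{\eta=1\}\ne\emptyset$. By \eqref{sym} it suffices to estimate
$\int hv^2$ for $v\in\T(U)$ with $\|v\|\le1$. For $t>0$ the function
$u:=(\eta^p+tv^2)^{1/p}$ lies in $\T(\Omega)$. On $U$ we have
\[
|\nabla u|=\tfrac2p\,t|v|(1+tv^2)^{\frac1p-1}|\nabla v|\le\sqrt t\,|\nabla v|,
\]
so $\|u\|^2\le\|\eta\|^2+t$. Consequently
\[
t\int hv^2=\Phi(u)-\Phi(\eta)\le m(\|\eta\|^2+t)^{p/2}+\Phi(\eta)^- .
\]
The choice $t=\|\eta\|^2+(\Phi(\eta)^-/m)^{2/p}$ gives
$\int hv^2\le Cmt^{(p-2)/2}$. Hence \eqref{K} holds with $K=Cm$.
\end{proof}

\begin{proof}[Proof of (b)]
We verify \eqref{K} with $K=CA_h(\Omega)$. Let $F:=\{\eta=1\}$ and
$0\ne v\in\Lip_c(\inn F)$. Call a ball \emph{heavy} if at least half of its
measure lies in $F$, and put
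\[
\rho(y):=\sup\{r-|y-z|/10\mid B_r(z)\text{ is heavy}\}.
\]
This function is $\frac1{10}$-Lipschitz, positive on $\inn F$, and bounded above
by $C|F|^{1/N}$.

Let $y\in\supp v$ and $\rho=\rho(y)$. The ball $B_{2\rho}(y)$ is not heavy, so
$v$ vanishes on half of it. Poincar\'e's inequality yields
\begin{equation}\label{poinc}
\int_{B_{2\rho}(y)}v^2\le C\rho^2\int_{B_{2\rho}(y)}|\nabla v|^2 .
\end{equation}
On the other hand, there is a heavy ball $B_r(z)$ with $|y-z|\le10r$ and
$\rho\le2r$. It is contained in $B_{13r}(y')$ for every $y'\in B_\rho(y)$. Let
$\phi(y')$ be $2\cdot13^N$ times the mean of $\eta$ over $B_{13r}(y')$. Then
$\phi\in\T$, $\phi\ge1$ on $T_\rho(y)$ and $\|\phi\|\le C\|\eta\|$. Thus
$\capa(T_\rho(y))\le C\|\eta\|^2$.

Now apply Lemma \ref{whitney} for the trivial group, with $S=\supp v$ and $q=2$.
By \eqref{poinc} and the bounded overlap,
\[
\int hv^2=\sum_j\int h(\zeta_jv)^2\le CA_h(\Omega)\|\eta\|^{p-2}\sum_j\|\zeta_jv\|^2
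\le CA_h(\Omega)\|\eta\|^{p-2}\|v\|^2 .
\]
Only radii $\rho_j\le C|\Omega|^{1/N}$ were used.
\end{proof}

\begin{proof}[Proof of (c)]
Let $d\ge3$ and $m:=M_h(\Omega)<\infty$. Fix $x$ and $r$, and put
$U:=T_r(x)\cap\Omega$ and $\kappa:=V(x,r)/r^2$. We claim that
\begin{equation}\label{bounded}
\Phi(u)\le Cm\,\kappa^{(p-2)/2}\|u\|^2\qquad\forall u\in\T(U),\ 0\le u\le1 .
\end{equation}
This is clear if $\|u\|^2\le\kappa$. Otherwise we cut $u$ into pieces of energy
at most $C\kappa$, in the manner of Birman and Solomyak \cite{BS}. Let
\[
\rho(y):=\frac1{10}\sup\Big\{t>0\ \Big|\ \int_{T_t(y)}|\nabla u|^2\le\kappa\Big\}.
\]
Then $\rho$ is positive, finite, symmetric and $\frac1{10}$-Lipschitz. For
$y\in\supp u$ we have $T_{2r}(y)\supset T_r(x)$, and hence $\rho(y)\le r/5$.

Apply Lemma \ref{whitney} with $S=\supp u$ and $q=p$. The numbers
$e_j:=\int_{T_{\rho_j}(y_j)}|\nabla u|^2$ satisfy $e_j\le\kappa$ and
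$\sum e_j\le C\|u\|^2$. Since $u\le1$, $T_r(y_j)\subset T_{2r}(x)$ and $d\ge3$,
Lemma \ref{volume} gives
\[
\|\zeta_ju\|^2\le2e_j+CV(y_j,\rho_j)\rho_j^{-2}\le2e_j+C\kappa\rho_j/r .
\]
Fix $k\ge0$ and consider the indices with $2^{-k-1}r<\rho_j\le2^{-k}r$. Each tube
$T_{20\rho_j}(y_j)$ carries energy greater than $\kappa$. These tubes have
overlap at most $C$, by the packing argument of Lemma \ref{whitney}. So there are
at most $C\|u\|^2/\kappa$ such indices, and
\[
\Phi(u)=\sum_j\Phi(\zeta_ju)\le m\sum_j\|\zeta_ju\|^p
\le Cm\,\kappa^{\frac p2-1}\|u\|^2\Big(1+\sum_{k\ge0}2^{-kp/2}\Big).
\]
This proves \eqref{bounded}.

Now let $v\in\Lip_c(B_r(x)\cap\Omega)$ and $w:=\bar v\in\T(U)$. By \eqref{sym},
\eqref{layer} and \eqref{bounded},
\[
\int hv^2=c_2\int_0^\infty\Phi(w_t)\,t\,dt\le Cm\,\kappa^{(p-2)/2}\|v\|^2 .
\]
Since $\kappa\le C\capa(T_r(x))$, the first assertion follows. If $h\ge0$, we use
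instead
\[
\int hw^2\le\Phi(w)^{\frac2p}\Big(\int_{T_r(x)}h\Big)^{1-\frac2p},\qquad
\int_{T_r(x)}h\le M_h\capa(T_r(x))^{p/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (d)]
Let $Gx_0$ have codimension $d\le2$, so that $x_0\ne0$, and write $T_t$ for
$T_t(x_0)$. Let $\nu\cong\R^d$ be the normal space of the orbit at $x_0$. By the
tubular neighborhood theorem, for small $t$ and symmetric Borel functions
$f\ge0$ the integral $\int_{T_t}f$ is comparable to
$\int_{\nu\cap B_t}f(x_0+\xi)\,d\xi$. In dimension $d\le2$ the
Sobolev--Poincar\'e inequality holds for every $p$. For small $\eps$ and smooth
symmetric $u$ it gives
\[
\int_{T_\eps}|u|^p\le C\eps^{d-(d-2)p/2}\|u\|^p+C_0\int_{T_{2\eps}\setminus T_\eps}|u|^p .
\]
Thus $h_\eps:=\chi_{T_\eps}-C_0\chi_{T_{2\eps}\setminus T_\eps}$ satisfies
$M_{h_\eps}\le C\eps^{d-(d-2)p/2}$. Rellich's Theorem in $\R^d$ shows that
$M^*_{h_\eps}=0$.

Furthermore, $\Lambda_{h_\eps}(B_\eps(x_0))\ge c\eps^2$. The capacity of $T_\eps$
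is $o(\eps^{d-2})$: it is bounded if $d=1$, and a logarithmic cut-off shows that
it tends to zero if $d=2$. Hence the quotient in \eqref{A} for $B_\eps(x_0)$,
divided by $M_{h_\eps}$, is at least
\[
c\big(\eps^{d-2}/\capa(T_\eps)\big)^{(p-2)/2}\to\infty\qquad(\eps\to0).
\]
Choose positive multiples $k_j$ of suitable $h_{\eps_j}$ for which
$M_{k_j}\le2^{-j}$ and this quotient is at least $j$. Both quantities are
invariant under $k\mapsto\lambda^{-s}k(\cdot/\lambda)$. After such dilations the
supports are disjoint and move to infinity. Since $M$ and $M^*$ are subadditive
in the weight, $h:=\sum k_j$ has the required properties.
\end{proof}

\begin{remark}
Let $G$ be trivial and $2<p<2^*$. By Theorem \ref{crit}, $M_h<\infty$ if and only
if $\Lambda_h(B_r(x))\le\mathrm{const}\cdot r^{2-s}$ for all balls. This is
equivalent to $\int hv^2\le\mathrm{const}\cdot\|v\|^s\|v\|_2^{2-s}$. Indeed, one
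direction is Poincar\'e's inequality, and for the other one partitions $v$ at the
scale $r=\|v\|_2/\|v\|$, as in \cite[Sec.~3]{MV}. Applying this to $h$ and $-h$,
we see that $|\Phi(u)|\le\mathrm{const}\cdot\|u\|^p$ holds exactly for the
H\"older, BMO and Morrey classes described in \cite[Thm.~V]{MV}.
\end{remark}

\section{A localization Lemma}\label{sec:loc}
Let $0\le\vartheta_R\le1$ be a radial cut-off function with $\vartheta_R=1$ on
$B_R$, $\vartheta_R=0$ outside $B_{2R}$ and $|\nabla\vartheta_R|\le1/R$. For
$u\in D^{1,2}$, Hardy's inequality gives $\|u\nabla\vartheta_R\|_2\to0$ and
$\vartheta_Ru\to u$ as $R\to\infty$. For Lipschitz $0\le\zeta\le1$, H\"older's
inequality gives
\begin{equation}\label{cut}
\|\zeta u\|\le\Big(\|u\|^{p-2}\int\zeta^p|\nabla u|^2\Big)^{1/p}+\|u\nabla\zeta\|_2 .
\end{equation}

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] If $0\ne u\in D^{1,2}_G\cap L^p(|h|)$ vanishes outside a closed subset
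of $\Omega$, then $\Phi(u)\le M_h(\Omega)\|u\|^p$.
\item[(b)] For every $k$ there is a $k$-dimensional subspace $Z\subset\T$ with
$\Phi>0$ on $Z\setminus\{0\}$. In particular, $M_h>0$.
\item[(c)] Let $u$ solve \eqref{P}. Then
\begin{equation}\label{test}
\int\zeta^p|\nabla u|^2+p\int\zeta^{p-1}u\nabla u\nabla\zeta=\Phi(\zeta u)
\qquad\forall\,0\le\zeta\in\T .
\end{equation}
Moreover, $\Phi(\vartheta_Ru)\to\|u\|^2$ as $R\to\infty$, and
$M_h\|u\|^{p-2}\ge1$. If $u\in L^p(h^+)$, then $u\in L^p(|h|)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), truncate $u$, multiply by $\vartheta_R$ and mollify with a radial
kernel. At each step $\Phi$ converges by dominated convergence.

For (b), intersect $\{h>0\}$ with suitable annuli to get $k$ disjoint bounded
symmetric sets of positive measure. On the span of their characteristic
functions, $\Phi$ is positive except at $0$. The same holds after a sufficiently
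fine radial mollification.

In (c) we have $h|u|^{p-1}\in L^1_{loc}$. So bounded functions in $D^{1,2}$ with
compact support are admissible test functions, and $\zeta^pu$ gives \eqref{test}.
The remaining claims follow by taking $\zeta=\vartheta_R$ and using (a) and
Fatou's Lemma.
\end{proof}

The following inequality is obtained by the partition argument that Aubin
\cite{Au} used for almost sharp Sobolev inequalities. The argument does not
depend on the sign of the weight.

\begin{lemma}\label{local}
Suppose $M_h^*<m<\infty$. Then there are $R,C_m>0$ such that
\begin{equation}\label{aubin}
\Phi(u)\le m\big(\|u\|+C_m\|u\|_{L^2(B_R)}\big)^p\qquad
\forall u\in D^{1,2}_G\cap L^p(|h|).
\end{equation}
In particular, $M_h<\infty$.
\end{lemma}
\begin{proof}
Cover $\R^N$ by finitely many sets $\Omega_i$ with $M_h(\Omega_i)\le m$, one of
them the exterior of a ball and the others tubes. Choose symmetric Lipschitz
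functions $\zeta_i\ge0$ with $\supp\zeta_i\subset\Omega_i$ and $\sum\zeta_i^p=1$.
Their gradients vanish outside some ball $B_R$. Then
$\Phi(u)=\sum\Phi(\zeta_iu)\le m\sum\|\zeta_iu\|^p$. Now use \eqref{cut} and the
triangle inequality in $\ell^p$.
\end{proof}

\begin{corollary}\label{balls}
We have $M_h^*=0$ if and only if $\limsup\Phi(u_n)\le0$ for every sequence in
$\T$ that tends weakly to $0$ in $D^{1,2}$. In particular, \eqref{S} implies
$M_h^*=0$. Furthermore, the two conditions
\begin{equation}\label{B}
\lim_{R\to\infty}A_h(\R^N\setminus\overline{B_R})=0,\qquad
\lim_{\delta\to0}\ \sup_{x,\ r<\delta}\frac{\Lambda_h(B_r(x))}{\capa(T_r(x))^{(p-2)/2}}=0
\end{equation}
imply $M_h^*=0$. They are equivalent to it if $d\ge3$ or $h\ge0$.
\end{corollary}
\begin{proof}
A bounded sequence whose supports shrink to an orbit or move to infinity tends
weakly to $0$. Together with \eqref{aubin} and Rellich's Theorem this gives the
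first statement. Since $V(x,r)\to0$ as $r\to0$, Theorem \ref{crit} (b) shows that
\eqref{B} implies $M_h^*=0$.

Conversely, let $M_h^*=0$. Then $M_h<\infty$. For each $m>0$, all tubes of
sufficiently small radius lie in members of the cover used in Lemma \ref{local}.
Hence $\sup_xM_h(T_r(x))\to0$ as $r\to0$. Apply Theorem \ref{crit} (c) to
$\Omega=T_r(x)$ and to $\Omega=\R^N\setminus\overline{B_R}$.
\end{proof}

\section{Palais-Smale condition}\label{sec:PS}
The norm $\|u\|$ does not control $\int|h||u|^p$. We therefore penalize the
problem in a way that preserves its homogeneity. Fix a continuous radial function
$\omega\ge1$ with $\int|h|/\omega<\infty$. For $0<\eps\le1$ put
\begin{gather*}
[u]:=\Big(\int\omega|h||u|^{2p}\Big)^{\frac1{2p}},\qquad
Y:=\{u\in D^{1,2}_G\mid[u]<\infty\},\\
\|u\|_\eps^2:=\|u\|^2+\eps[u]^2,\qquad
I_\eps(u):=\tfrac12\|u\|_\eps^2-\tfrac1p\Phi(u).
\end{gather*}
Then $(Y,\|\cdot\|_\eps)$ is a uniformly convex Banach space that contains $\T$.

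\begin{lemma}[$(PS)$ condition]\label{PS}
The space $Y$ is compactly embedded in $L^p(|h|)$. The functional $I_\eps$ is
even, of class $C^1$, and satisfies the Palais-Smale condition.
\end{lemma}
\begin{proof}
A bounded sequence $(u_n)$ in $Y$ has a subsequence that converges almost
everywhere. The functions $\omega^{1/p}u_n$ are bounded in $L^{2p}(\mu)$ for the
finite measure $d\mu=|h|\omega^{-1}dx$. Along the subsequence they therefore
converge in $L^p(\mu)$, which is the asserted compactness. It follows that
$I_\eps\in C^1(Y,\R)$.

A Palais-Smale sequence is bounded, because
$I_\eps(u)-\frac1pI_\eps'(u)u=(\frac12-\frac1p)\|u\|_\eps^2$. We may assume
$u_n\rightharpoonup u$. Then $\Phi'(u_n)(u_n-u)\to0$, and
$I_\eps'(u_n)(u_n-u)\to0$ gives
$\|u_n\|_\eps^2\le\|u_n\|_\eps\|u\|_\eps+o(1)$. Uniform convexity implies
$u_n\to u$.
\end{proof}

A critical point $u\ne0$ of $I_\eps$ satisfies
\begin{equation}\label{EL}
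\int\nabla u\nabla\varphi+\eps[u]^{2-2p}\int\omega|h||u|^{2p-2}u\varphi
=\int h|u|^{p-2}u\varphi
\end{equation}
for all $\varphi\in Y$. Averaging over $G$ shows that \eqref{EL} also holds for
all $\varphi\in C_c^\infty(\R^N)$. The second term is nonnegative if
$u\varphi\ge0$, and its modulus is at most $\eps[u][\varphi]$. Taking
$\varphi=u$ we get
\begin{equation}\label{nehari}
\|u\|^2\le\|u\|_\eps^2=\Phi(u)\le M_h\|u\|^p .
\end{equation}

\begin{lemma}[removing the penalty]\label{limit}
Let $\eps_n\to0$ and let $u_n\ne0$ be critical points of $I_{\eps_n}$. Suppose
$\|u_n\|_{\eps_n}^2\le L$ and $M_h^*L^{(p-2)/2}<1$. Then a subsequence converges
in $D^{1,2}$ to a solution of \eqref{P}.
\end{lemma}
\begin{proof}
Fix $m>M_h^*$ with $\theta:=mL^{(p-2)/2}<1$. We may assume that $u_n\to u$ weakly
in $D^{1,2}$, strongly in $L^2_{loc}$ and almost everywhere.

\emph{Step 1: a uniform bound.} For $a>0$ let
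\[
e_n(a):=\int_{\{|u_n|>a\}}|\nabla u_n|^2,\qquad w:=(|u_n|-a)^+ .
\]
We use \eqref{EL} with $\varphi=f(u_n)$, where $f(t):=t\,((1-a/|t|)^+)^p$. Then
$|u_n|^{p-2}u_n\varphi=w^p$, and $f'(t)\ge(1-a/|t|)^{p-1}$ for $|t|>a$. Hence
\begin{equation}\label{DG}
(1-a/b)^{p-1}e_n(b)\le\Phi(w)\qquad\text{for all }b>a .
\end{equation}
Here $\|w\|^2=e_n(a)$, and $\|w\|_2^2\le a^{2-2^*}\int|u_n|^{2^*}$ tends to $0$
as $a\to\infty$, uniformly in $n$.

Let $\alpha:=\lim_{a\to\infty}\limsup_ne_n(a)\le L$. Insert \eqref{aubin} in
\eqref{DG}, and let $n$, $b$ and $a$ tend to infinity in this order. We obtain
$\alpha\le m\alpha^{p/2}\le\theta\alpha$, so $\alpha=0$.

Next put $a_j:=a(2-2^{-j})$. By \eqref{DG} and Lemma \ref{basic} (a),
\[
e_n(a_{j+1})\le2^{(j+2)(p-1)}M_h\,e_n(a_j)^{p/2}.
\]
This is De Giorgi's recursion. It implies $e_n(a_j)\to0$ as $j\to\infty$,
provided $e_n(a)$ is below a positive constant depending only on $p$ and $M_h$.
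Since $\alpha=0$, there is an $a$ for which this holds for all large $n$. For
these $n$ we get $|u_n|\le2a$.

\emph{Step 2: the equation.} For $\varphi\in C_c^\infty$ the second term in
\eqref{EL} is at most $\sqrt{\eps_nL}\,[\varphi]$ in modulus. By Step 1 and
dominated convergence, $u$ is bounded and satisfies the equation in \eqref{P}.

\emph{Step 3: strong convergence.} Test \eqref{EL} with $\vartheta_R^pu_n$. By
Step 1 and \eqref{test},
\[
\limsup_n\int\vartheta_R^p|\nabla u_n|^2
\le\Phi(\vartheta_Ru)-p\int\vartheta_R^{p-1}u\nabla u\nabla\vartheta_R\le\|u\|^2 .
\]
Now let $\xi:=1-\vartheta_R$ and $b_n:=\int\xi^p|\nabla u_n|^2$, where $R$ is so
large that $M_h(\R^N\setminus\overline{B_{R/2}})\le m$. Testing with $\xi^pu_n$
and using \eqref{cut} we find
\[
b_n\le m\|\xi u_n\|^p+C\|u_n\nabla\xi\|_2\le\theta b_n+C'\|u_n\nabla\xi\|_2 .
\]
By Hardy's inequality, $C$ and $C'$ do not depend on $n$ or $R$. Thus
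$(1-\theta)\limsup b_n\le C'\|u\nabla\vartheta_R\|_2$, which tends to $0$ as
$R\to\infty$. Since $1\le\vartheta_{2R}^p+(1-\vartheta_R)^p$, we conclude that
$\limsup\|u_n\|\le\|u\|$. Hence $u_n\to u$ in $D^{1,2}$, and $u\ne0$ by
\eqref{nehari}.
\end{proof}

\subsection*{Existence of positive solutions}
\begin{theorem}\label{threshold}
If $M_h^*<M_h$, then \eqref{P} has a ground state that is positive almost
everywhere.
\end{theorem}
\begin{proof}
We have $0<M_h<\infty$ by Lemmas \ref{basic} and \ref{local}. By Lemma \ref{PS},
$m_\eps:=\sup\{\Phi(v)\mid\|v\|_\eps\le1\}$ is attained at some $v_\eps\ge0$.
Lemma \ref{basic} (a) and $\T\subset Y$ show that $m_\eps\uparrow M_h$ as
$\eps\downarrow0$. The function $u_\eps:=m_\eps^{-1/(p-2)}v_\eps$ is a critical
point of $I_\eps$, and $\|u_\eps\|_\eps^{p-2}=1/m_\eps$. Lemma \ref{limit} yields
a solution $u\ge0$ with $M_h\|u\|^{p-2}\le1$. By Lemma \ref{basic} (c) it is a
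ground state.

For positivity we argue as in \cite{BP}. Testing with $\varphi^2/(u+t)$, where
$\varphi\in C_c^\infty$ and $t>0$, gives
\[
\int\varphi^2|\nabla\log(1+u/t)|^2\le4\|\varphi\|^2+2\|u\|_\infty^{p-2}\int h^-\varphi^2 .
\]
Suppose $u$ vanishes on a set of positive measure. By Poincar\'e's inequality,
$\log(1+u/t)$ is then bounded in $L^2(B_R)$ as $t\to0$, for every large $R$. This
forces $u\equiv0$, a contradiction.
\end{proof}

\begin{remark}
In \cite[Thm.~4.4]{Sch} it is assumed that all of $D^{1,2}(\R^N)$ is embedded in
$L^p(h^+)$. The threshold for $\Phi$ on the unit sphere is then
$\sup_x|G_x|^{1-p/2}(S^x_{h^+})^{-p/2}$, in the notation of that paper. This
number is at least $M_h^*$. For finite orbits one splits a thin tube into $|G_x|$
balls, and for infinite orbits $M_h^x=0$ by \cite[Lem.~3.1]{Sch}. So under the
hypothesis of that theorem, either Theorem \ref{threshold} applies, or the given
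test function already maximizes $\Phi$ on the unit sphere.
\end{remark}

\subsection*{Existence of multiple solutions}
\begin{theorem}\label{many}
If $M_h^*=0$, then \eqref{P} has a sequence of solutions with
$\|u_k\|\to\infty$.
\end{theorem}
\begin{proof}
We use the symmetric minimax scheme of \cite{AR} and \cite[Ch.~3]{Wil}, with
bounds independent of $\eps$. Let $r>0$ and apply Lemma \ref{local} with
$m=2^{-p}r^{2-p}$. The restriction map $D^{1,2}_G\to L^2(B_R)$ is compact. Hence
there is a closed subspace $F\subset D^{1,2}_G$ of finite codimension $k$ on
which $C_m\|u\|_{L^2(B_R)}\le\|u\|$. It follows that
\[
I_\eps(u)\ge(\tfrac12-\tfrac1p)r^2\qquad\text{for }u\in F\cap Y,\ \|u\|=r .
\]
Take $Z$ of dimension $k+1$ as in Lemma \ref{basic} (b). Choose $r_1>r$ so large
that $I_\eps\le I_1\le0$ on the boundary of $D:=\{u\in Z\mid\|u\|\le r_1\}$. Put
\[
c_\eps:=\inf_\gamma\max_{u\in D}I_\eps(\gamma(u)),
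\]
where $\gamma:D\to Y$ ranges over the odd continuous maps that fix $\partial D$
pointwise.

For such a map, $O:=\{u\in D\mid\|\gamma(u)\|<r\}$ is a bounded open symmetric
neighborhood of $0$ in $Z$. By the Borsuk--Ulam Theorem, $\gamma(\partial O)$
meets $F$. Therefore
\[
(\tfrac12-\tfrac1p)r^2\le c_\eps\le\max_DI_1 .
\]
By Lemma \ref{PS} and the equivariant deformation lemma, $c_\eps$ is a critical
value. The corresponding critical points satisfy $r^2\le\|u_\eps\|_\eps^2\le L$,
with $L$ independent of $\eps$. Lemma \ref{limit} and \eqref{nehari} give a
solution with $M_h\|u\|^p\ge r^2$. As $r$ is arbitrary, the proof is complete.
\end{proof}

\subsection*{Optimality of the condition}
The construction in the next proof is in the spirit of James' characterization of
weak compactness by functionals that attain their supremum \cite{Ja}.

\begin{theorem}\label{main}
The following statements are equivalent:
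\begin{itemize}
\item[(i)] $M_h^*=0$;
\item[(ii)] for every symmetric $\tilde h\in L^1_{loc}$ with $\tilde h\le h$ and
$\tilde h^+\not\equiv0$, problem \eqref{P} with weight $\tilde h$ has a ground state.
\end{itemize}
If they hold, then \eqref{P} has a ground state that is positive almost
everywhere, and a sequence of solutions with $\|u_k\|\to\infty$.
\end{theorem}
\begin{proof}[Proof (sufficiency)]
Under (i) we have $M^*_{\tilde h}=0<M_{\tilde h}$. Apply Theorems \ref{threshold}
and \ref{many}.
\end{proof}
\begin{proof}[Proof (necessity)]
Assume (ii). Since $h$ itself has a ground state, $M_h<\infty$. Suppose
$m:=M_h^x>0$ for some $x\in\R^N\cup\{\infty\}$. We choose decreasing sets $U_k$,
$k\ge1$, as follows. If $x\in\R^N$, they are tubes around $Gx$ with
$\int_{U_k}h^+\le4^{-k}$. If $x=\infty$, then $U_k:=\{|y|>R_k\}$, where $R_1=1$
and $R_{k+1}=R_k\exp(4^k)$.

Starting from $h_0:=-h^-$, we construct weights
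\[
h_k=h_{k-1}+\theta_k(h-h_{k-1})\chi_{U_k},\quad\theta_k\in[0,1],
\qquad\text{with }M_{h_k}=(1-2^{-k})m .
\]
This is possible. As a function of $\theta_k\in[0,1]$, the number $M_{h_k}$ is a
supremum of affine functions and is at most $M_h$, so it is continuous. It equals
$(1-2^{1-k})m$ for $\theta_k=0$, and it is at least $M_h(U_k)\ge m$ for
$\theta_k=1$.

The $h_k$ increase to a weight $\tilde h$ with
\[
-h^-\le\tilde h\le h,\qquad M_{\tilde h}=m,\qquad
0\le\tilde h-h_k\le h^+\chi_{U_{k+1}} .
\]
In particular $\tilde h^+\not\equiv0$. By (ii) there is a solution $u$ for
$\tilde h$ with $m\|u\|^{p-2}=1$.

If $x\in\R^N$, then
\[
\Phi_{\tilde h}(\vartheta_Ru)\le(1-2^{-k})m\|\vartheta_Ru\|^p+4^{-k}\|u\|_\infty^p .
\]
Letting $R\to\infty$ and using Lemma \ref{basic} (c) we get
$2^{-k}\|u\|^2\le4^{-k}\|u\|_\infty^p$ for all $k$. This is impossible.

If $x=\infty$, let $\zeta_k(y):=\min(1,4^{-k}\log^+(R_{k+1}/|y|))$ and
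$b_k:=\int\zeta_k^p|\nabla u|^2$. Then $\zeta_k=1$ on $B_{R_k}$, so
$b_k\to\|u\|^2$. Hardy's inequality gives $\|u\nabla\zeta_k\|_2=O(4^{-k})$. Since
$\zeta_k$ vanishes on $U_{k+1}$, \eqref{test} and \eqref{cut} yield
\[
b_k=\Phi_{h_k}(\zeta_ku)+O(4^{-k})\le(1-2^{-k})b_k+O(4^{-k}).
\]
Hence $b_k\to0$, again a contradiction.
\end{proof}

\section{Examples}\label{sec:ex}
For the weight $(1+|x|)^{-\delta}$ and $2<p<2^*$, the borderline for existence is
$\delta=s$; see \cite[Cor.~5.3]{Sch}. Oscillation allows smaller values of
$\delta$. Below, $\eta_R:=\eta(\cdot/R)$, where $0\le\eta\not\equiv0$ is a fixed
smooth radial function with compact support in $\R^N\setminus\{0\}$.

\begin{corollary}\label{ex1}
Let $p>2$, $\beta>0$, $\delta<N+\beta$, $G=O(N)$ and
$h(x)=|x|^{-\delta}\sin(|x|^\beta)$. Then $M_h^*=0$ if and only if
$|\delta-s|<\beta$. In this range \eqref{P} has a positive ground state and
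infinitely many solutions. Condition \eqref{S} fails for $\delta\le s$.
\end{corollary}
\begin{proof}
Radial functions satisfy $|u(x)|\le C\|u\|\,|x|^{(2-N)/2}$, that is,
\begin{equation}\label{radial}
|u(x)|^{p-2}\le C\|u\|^{p-2}|x|^{s-2}.
\end{equation}
So $M_h^x=0$ for $x\in\R^N\setminus\{0\}$. Let $|\delta-s|<\beta$. From
$|h|\le|x|^{\beta-\delta}$, \eqref{radial} and Hardy's inequality we get
$M_h(B_r)\le Cr^{s+\beta-\delta}\to0$ as $r\to0$. Furthermore,
\[
h=-\tfrac1\beta\operatorname{div}\big(|x|^{-\delta-\beta}\cos(|x|^\beta)\,x\big)
+O(|x|^{-\delta-\beta}).
\]
For $u\in\T(\R^N\setminus\overline{B_R})$ we integrate by parts. With
\eqref{radial} and Hardy's inequality we find
\[
\Phi(u)\le C\int|x|^{-\delta-\beta}\big(|u|^p+|x||u|^{p-1}|\nabla u|\big)
\le CR^{s-\delta-\beta}\|u\|^p .
\]
Thus $M_h^*=0$, and Theorem \ref{main} applies.

If $\delta\ge s+\beta$, the test functions $\eta_R$ with $R\to0$ give $M_h^0>0$.
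If $\delta\le s-\beta$, take $u=\eta_R(1+R^{-\beta}\sin|x|^\beta)^{1/p}$ with $R$
large. Then $\|u\|^2\le CR^{N-2}$. Two integrations by parts show that
$\Phi(\eta_R)=O(R^{N-\delta-2\beta})$. Hence $\Phi(u)\ge cR^{N-\delta-\beta}$,
and $M_h^\infty>0$. Finally, $\int h^+\eta_R^p\ge cR^{s-\delta}\|\eta_R\|^p$ for
large $R$, which excludes \eqref{S} when $\delta\le s$.
\end{proof}

The next example uses no symmetry. For $p\ge\frac{2(N-1)}{N-2}$ it admits every
positive decay rate.

\begin{corollary}\label{ex2}
Let $2<p<2^*$ and let $G$ be trivial. Suppose $0\not\equiv P\in L^\infty(\R^N)$
is $\mathbb Z^N$-periodic with mean zero, and $h(x)=(1+|x|)^{-\delta}P(x)$. If
$\delta>\max(0,s-1)$, then \eqref{P} has a positive ground state and infinitely
many solutions. Condition \eqref{S} fails for $\delta\le s$.
\end{corollary}
\begin{proof}
We check \eqref{B}. Note that $0<s<2$. Since $\Lambda_h(B_r(x))\le Cr^2$, the
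second condition holds.

Let $v\in\Lip_c(B_r(x)\setminus\overline{B_R})$ with $R\ge1$, and put
$\sigma:=\max(0,s-1)$. If $r\le1$, then
$\int hv^2\le CR^{-\delta}r^{2-s}\|v\|^2$. Let $r>1$. Solving Poisson's equation
on the torus, we write $P$ as the divergence of a bounded vector field.
Integration by parts and the inequalities of Hardy, H\"older and Poincar\'e give
\begin{align*}
\int hv^2&\le C\big\||y|^{-\delta}v\big\|_2\|v\|
\le CR^{\sigma-\delta}\big\|v/|y|\big\|_2^{\sigma}\,\|v\|_2^{1-\sigma}\|v\|\\
&\le CR^{\sigma-\delta}r^{1-\sigma}\|v\|^2 .
\end{align*}
As $1-\sigma\le2-s$ and $\delta>\sigma$, the first condition in \eqref{B} holds
too. The last claim follows by testing with $\eta_R$ as before.
\end{proof}

\end{document}
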